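\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\oP}{\overline P}
\newcommand{\oS}{\overline S}
\newcommand{\hg}{\hat G}
\DeclareMathOperator{\In}{int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness of adapted involutive structures\\ from Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We give a short proof of Lempert's uniqueness theorems for involutive structures adapted to a monoid action. One application of Cartan's formula replaces the theory of partial connections in the original proof, and for spaces of geodesics the identity theorem replaces a genericity argument.
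\end{abstract}

\section{Introduction}

How much of a complex structure is fixed by asking that a given family of surfaces be complex curves? If only one surface passes through a typical point, the requirement prescribes a single complex line there, and any further rigidity must come from integrability. A well known case where it does is the adapted complex structure of a Riemannian manifold $M$. It was found by Lempert and Sz\H{o}ke \cite{LSz1} on $TM$ and, in an equivalent form, by Guillemin and Stenzel \cite{GS} on $T^*M$. The surfaces are the tangent bundles of geodesics, and uniqueness is \cite[Theorem 4.2]{LSz1}. Sz\H{o}ke introduced involutive structures into the subject in \cite{Sz1}, and proved uniqueness of adapted complex structures for linear connections in \cite{Sz2}. In \cite{LSz2} the surfaces were viewed as orbits of affine reparametrizations of geodesics, and in \cite{L1} Lempert developed this into a theory for general actions. See \cite{L2,F} for applications.

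Recall that an involutive structure on a manifold $N$ is a smooth subbundle $P$ of $\bC TN=\bC\otimes TN$ whose local sections are closed under the Lie bracket. Complex structures, CR structures and foliations are examples. Let a Lie group $G$, or a Lie monoid as in Section 2, act on $N$ on the right, and let $S$ be an involutive structure on $G$.

\begin{defn}
An involutive structure $P$ on $N$ is adapted to $(G,S)$ if, over the interior of $G$, the differential of each orbit map $g\mapsto yg$, $y\in N$, sends $S$ into $P$.
\end{defn}

The central result of \cite{L1} is the uniqueness theorem, Theorem 7.3. It concerns actions that extend to a larger space $\hg$, on whose new points the solutions of $S$ have enough boundary values to be identified. An adapted structure that satisfies a transversality condition is then determined by the action. Theorem 7.5 of \cite{L1} deduces uniqueness on spaces of geodesics, and Theorem 7.6 is a variant for structures of larger corank. We prove the three theorems in Section 5. There we also explain how we read one quantifier in their statements, and add a necessary proviso to a degenerate case of the third. For completeness, Section 3 proves the existence theorem \cite[Theorem 3.4]{L1}.

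The proof in \cite{L1}, the only one we know in this generality, rests on two preparatory sections. They develop partial connections on Banach bundles and construct the Bott connection \cite{Bo} on $\bC TN/\oP$, whose smoothness is obtained through Michael's selection theorem. They then study products and pullbacks of connections, and conclude that variations of involutive maps are parallel. The application to geodesics needs in addition a theorem on generic subspaces, proved by a measure and category argument.

None of this is used here. We fix $x\in N$ and pull $\oP$ back to $x$ by each $g\in G$, obtaining subspaces $K(g)$ of the single vector space $\bC T_xN$. Functions with values in this space can be differentiated without a connection. Section 4 shows that differentiation along $\oS$ preserves $K(g)$, because in Cartan's formula for a suitable 1-form three of the four terms visibly vanish. Uniqueness follows in a few lines. For geodesics, $K$ is a holomorphic curve in a Grassmannian with known boundary values, so no generic choice has to be made.

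The plan of recovering $P_x$ from the boundary values of a holomorphic function is due to \cite{LSz1}, and the projections we use are those of \cite{L1}. Our Lemma 4.1 can be deduced from \cite[Theorem 6.2]{L1}, and for complex structures it is close to \cite[Proposition 5.1]{LSz1}. Testing involutivity with annihilating 1-forms is classical, and is also done in \cite{L1,L2}. The curve in the Grassmannian is essentially the one by which Hall and Kirwin \cite{HK} \emph{construct} the adapted complex structure of an analytic metric. What this note contributes is the direct proof of the lemma and the shorter route from it to the theorems.

\section{Actions and their degenerations}

The definitions in this section come from \cite{L1}. Throughout, $N$ is a smooth Banach manifold. Subbundles are locally trivial with closed fibers, which need not be complemented.

A Lie monoid is a subset $G$ of a finite dimensional manifold, equal to the closure of its interior $\In G$, with a smooth, open, associative multiplication and a unit $e$. An involutive structure on $G$ is a continuous subbundle $S\subset\bC TG$, smooth and involutive over $\In G$. A right action is a continuous map
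\[
N\times G\ni(y,g)\mapsto yg=A_gy=\Omega_yg\in N
\]
with $ye=y$ and $(yg)h=y(gh)$. It is required to be smooth on $N\times\In G$, with derivatives in $y$ that extend continuously to $N\times G$.

\begin{defn}
A degeneration of the action is a continuous extension $N\times\hg\to N$, where $\hg$ is a topological space containing $G$ as a subspace, such that each $A_g$, $g\in\hg$, is differentiable and, for each $y\in N$, the differential $A_{g*}|\bC T_yN$ depends on $g\in\hg$ continuously in norm.
\end{defn}

In \cite{L1} the maps $A_g$, $g\in\hg\setminus G$, must also be submersions on a fixed submanifold. We do not need to assume this.

A $C^1$ function $f$ on an open subset of $\In G$, with values in a complex Banach space, is called involutive if $vf=0$ for all $v\in\oS$.

\begin{defn}
An open $U\subset\hg$ is a set of uniqueness if $0$ is the only continuous function $U\to\bC$ that is involutive on $U\cap\In G$ and vanishes on $U\setminus G$.
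\end{defn}

Composing with linear forms, we see that the same then holds for functions with values in a Banach space.

\section{Existence}

Let $G$ act on $N$ as above, and also smoothly on the left on a complex manifold $C$, by holomorphic maps. Let $Z$ be a complex manifold and $\varepsilon:N\times C\to Z$ a smooth map, holomorphic in the second variable, with $\varepsilon(y,gc)=\varepsilon(yg,c)$. Fix $c\in C$ and put $\varphi(g)=gc$, $\psi(y)=\varepsilon(y,c)$.

\begin{thm}
If $S=\varphi_*^{-1}T^{10}C$ and $P=\psi_*^{-1}T^{10}Z$ are subbundles, then they are involutive, and $P$ is adapted to $(G,S)$.
\end{thm}

\begin{proof}
A tangent vector to $Z$ is of type $(1,0)$ exactly when it annihilates all germs of antiholomorphic functions $f$. So the sections of $P$ are the vector fields that annihilate all $f\circ\psi$, and these are closed under brackets. The same applies to $S$. Adaptedness follows, as in \cite{L1}, by differentiating $\psi\circ\Omega_y=\varepsilon(y,\cdot)\circ\varphi$.
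\end{proof}

\section{Pulling back along an orbit}

Fix an action with a degeneration, an involutive structure $S$ on $G$, and a point $x\in N$. Put $V=\bC T_xN$; from now on $A_{g*}$ denotes the differential at $x$. Given an adapted $P$, let $P'=\bC TN/\oP$, and for $g\in\hg$ define
\[
A'(g):V\xrightarrow{A_{g*}}\bC T_{xg}N\longrightarrow P'_{xg},\qquad K(g)=\Ker A'(g).
\]
Thus
\begin{equation}
K(e)=\oP_x\qquad\text{and}\qquad K(g)\supset\Ker A_{g*}.
\end{equation}

\begin{lem}
Let $O\subset\In G$ be open and $\sigma:O\to V$ smooth. If $\sigma(g)\in K(g)$ for all $g\in O$, then $v\sigma\in K(g)$ for all $g\in O$ and $v\in\oS_g$.
\end{lem}

\begin{proof}
Fix $g_0\in O$ and a local section $v$ of $\oS$ near $g_0$. Let $\alpha$ be a smooth complex 1-form near $xg_0$ that vanishes on $\oP$. Since $\oP$ is involutive, $d\alpha$ vanishes on pairs of vectors in $\oP$. Put $F(y,g)=yg$ and $\omega=F^*\alpha$.

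Use a chart at $x$ to identify the nearby spaces $\bC T_yN$ with $V$. Near $(x,g_0)\in N\times O$ consider the vector fields
\[
X(y,g)=(0,v(g)),\qquad Y(y,g)=(\sigma(g),0),\qquad\text{so that}\quad[X,Y]=(v\sigma,0).
\]
We have $F_*X\in\oP$ everywhere, because $P$ is adapted. We have $F_*Y\in\oP$ along $\{x\}\times O$, by assumption. Hence on the right of Cartan's formula
\[
\omega([X,Y])=X\omega(Y)-Y\omega(X)-d\alpha(F_*X,F_*Y)
\]
every term is zero at $(x,g_0)$. The first is zero because $X$ is tangent to $\{x\}\times O$, where $\omega(Y)=0$; the second because $\omega(X)\equiv0$; and the third because both arguments lie in $\oP$.

So $\alpha$ annihilates $A_{g_0*}(v\sigma)$. By the Hahn--Banach theorem, applied in a local trivialization, the common kernel of all such $\alpha$ at $xg_0$ is $\oP_{xg_0}$. Therefore $v\sigma\in K(g_0)$.
\end{proof}

\begin{cor}
Let $W\subset V$ be a closed subspace, and $O$ an open subset of $\hg$ or of $G$. Suppose $A'(g)|W$ is an isomorphism onto $P'_{xg}$ for $g\in O$. Then $V=W\oplus K(g)$, and the projection $\Pi(g)$ onto $W$ along $K(g)$ is continuous on $O$. For each $\zeta\in V$ the function $\Pi\zeta$ is involutive on $O\cap\In G$.
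\end{cor}

\begin{proof}
The projection is $\Pi(g)=(A'(g)|W)^{-1}A'(g)$, so it is continuous, and smooth on $O\cap\In G$. Apply Lemma 4.1 to $\sigma=\zeta-\Pi\zeta$. For $v\in\oS_g$ it gives $v(\Pi\zeta)=-v\sigma\in W\cap K(g)=(0)$.
\end{proof}

\section{Uniqueness}

We keep the notation of Section 4.

\begin{thm}
Let $\Xi\subset V$ be a closed subspace and $U\ni e$ a set of uniqueness such that
\begin{equation}
V=\Xi\oplus\Ker A_{g*}\qquad\text{for }g\in U\setminus G.
\end{equation}
Then all adapted involutive structures $P$ for which $A'(g)|\Xi:\Xi\to P'_{xg}$ is an isomorphism for every $g\in U$ have the same fiber $P_x$.
\end{thm}

\begin{proof}
Apply Corollary 4.2 with $W=\Xi$. For $g\in U\setminus G$, both $\Ker A_{g*}$ and the space $K(g)$ containing it are complements of $\Xi$, so they are equal. Hence on $U\setminus G$ the projection $\Pi$ does not depend on $P$. If $\Pi_1,\Pi_2$ come from two structures and $\zeta\in V$, then $\Pi_1\zeta-\Pi_2\zeta$ is continuous on $U$, involutive on $U\cap\In G$, and zero on $U\setminus G$. So it vanishes at $e$, and $\oP_x=\Ker\Pi(e)$ is the same for both structures.
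\end{proof}

This is \cite[Theorem 7.3]{L1}. The wording there introduces $U$ after $P$, and could be read as letting $U$ vary with $P$. However, the proof there recovers $P_x$ from the action, $\Xi$ and $U$. What it establishes, and what its application uses, is the agreement of structures that share a set $U$, as stated above. Neither proof compares structures with no $U$ in common, and we make no claim about those. The same remark applies to Theorem 5.3.

We turn to geodesics. Let $M$ be a smooth manifold of dimension $m<\infty$ with a smooth linear connection, and let $r\in(0,\infty)$. The geodesics $[-r,r]\to M$ form a manifold $N_0$, which contains $M$ as the constant geodesics. The monoid
\[
G=\{g_{ab}:t\mapsto a+bt\ \mid\ b>0,\ |a|+br\le r\}
\]
acts on $N_0$ by composition. For $c\in\bC$ let $S(c)\subset\bC TG$ be spanned by $\bar c\,\partial_a-\partial_b$. The next result is \cite[Theorem 7.5]{L1}, with the values $c=\pm r$ added.

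\begin{thm}
Let $c\in\bC\setminus\bR$ or $c\in[-r,r]$, and let $N\subset N_0$ be an open $G$ invariant set containing $M$. Then $N$ carries at most one involutive structure of rank $\le m$ adapted to $(G,S(c))$.
\end{thm}

\begin{proof}
Allowing $b=0$ gives a closed triangle $\hg$ in the $ab$ plane, with apex $e=g_{01}$ and base $\hg\setminus G$. Identify $N$ with an open subset of $TM$ by $y\mapsto\dot y(0)$. Then $yg_{ab}=b\,\dot y(a)$, so the action is smooth on $N\times\hg$. The map $A_{g_{ab}}$ is the time $a$ geodesic flow followed by multiplication by $b$. It is a local diffeomorphism if $b>0$, and a submersion to $M$ if $b=0$. Let $P$ be as in the theorem, and put $v=c\,\partial_a-\partial_b$, which spans $\overline{S(c)}$.

First we find $P$ along $M$, as in \cite{L1}. For $u\in M$ write $T_uN=T_uM\oplus T_uM$, the first summand tangent to the zero section and the second to the fiber. If $y\in N$ and $\dot y(0)=w\in T_uM$, then at $g_{00}$ we have $\Omega_{y*}v=(cw,-w)$, and by continuity this vector lies in $\oP_u$. Since $w$ ranges over a neighborhood of $0$ and the rank is at most $m$,
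\[
\oP_u=\{(cw,-w):w\in\bC T_uM\}.
\]
This is a complement of $\bC T_uM\subset\bC T_uN$.

Now fix $x\in N$. The connected set $\Omega_x(\hg)$ meets $M$, so $P$ has rank $m$ along it. The description of $A_g$ and of $P|M$ shows that $A'(g)$ is onto for every $g\in\hg$, and that
\begin{equation}
K(g_{t0})=\Ker A_{g_{t0}*},\qquad -r\le t\le r.
\end{equation}
Thus $K$ maps $\hg$ to the Grassmannian of $m$-planes in $V$, and its values on the base do not depend on $P$. Sending a plane complementary to a fixed $W$ to the projection onto $W$ along it is a standard holomorphic chart of the Grassmannian. So Corollary 4.2, applied near each point of $\hg$, says that $K$ is continuous and that $vK=0$ on $\In G$ in these charts. It remains to see that (5.2) determines $K(e)=\oP_x$.

If $c\notin\bR$, then $z=a+bc$ is a complex coordinate on $\hg$ and $v=(c-\bar c)\,\partial/\partial\bar z$. So $K$ is holomorphic on $\In G$. Two such maps that agree on the base take values in one chart near $z=0$. Their difference, extended by zero across the base, is holomorphic by Morera's theorem, and so vanishes near $0$. By the identity theorem the maps agree on $\In G$, and by continuity at $e$.

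If $c\in[-r,r]$, then $v$ is real. For $g_{ab}\in\In G$ put $t=a+bc\in(-r,r)$. The segment from $g_{ab}$ to $g_{t0}$ is parallel to $v$ and lies in $\In G$ except for its endpoint, so $K(g_{ab})=K(g_{t0})$. Letting $g_{ab}\to e$ gives $K(e)=K(g_{c0})$.
\end{proof}

The space (5.2) consists of the complex Jacobi fields along $x$ that vanish at $t$. Thus $\oP_x$ is the value of this family, continued analytically if necessary, at $t=c$. Compare \cite{HK} for complex $c$, and \cite[Theorem 2]{LSz2} for real $c$, where the argument is in essence the one above.

Finally we return to a general action and prove \cite[Theorem 7.6]{L1}, in which (5.1) is replaced by a condition on a rescaling of $A_{g*}$.

\begin{thm}
Let $\Xi,H\subset V$ be closed subspaces, and $U\ni e$ a set of uniqueness in which $U\cap G$ is dense. Consider the adapted involutive structures $P$ for which there are $\chi(g)>0$ and $\beta(g)\in\Hom(V,A_{g*}\Xi)$, $g\in U\cap G$, with the following properties.
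\begin{itemize}
\item[(a)] For each $\gamma\in U\setminus G$ the operators $B(g)=\chi(g)(A_{g*}-\beta(g))$ have a norm limit $B(\gamma)$ as $g\to\gamma$, and $V=H\oplus B(\gamma)^{-1}(A_{\gamma*}\Xi)$.
\item[(b)] The maps $A'(g)|\Xi$, $g\in U$, form a topological isomorphism of $U\times\Xi$ onto a subbundle $E$ of $\Omega_x^*P'|U$.
\item[(c)] The maps $B'(g):V\to P'_{xg}/E_g$ induced by $B(g)$, $g\in U$, restrict to a topological isomorphism of $U\times H$ onto $(\Omega_x^*P'|U)/E$.
\item[(d)] If $H=(0)$, then $\chi$ does not tend to $0$ at any $\gamma\in U\setminus G$.
\end{itemize}
All these structures have the same fiber $P_x$.
\end{thm}

The data $\chi,\beta$ may depend on $P$. Proviso (d) is absent from \cite{L1}, where the case $H=(0)$ is discussed only with $\chi\equiv1$. Example 5.4 shows that it cannot be omitted.

\begin{proof}
For $g\in U\cap G$ we have $B'(g)=\chi(g)A'(g)$ modulo $E_g$. So by (b) and (c), $(\xi,h)\mapsto A'(g)(\xi+h)$ is an isomorphism $\Xi\times H\to P'_{xg}$. It follows that $W=\Xi\oplus H$ is closed, and that Corollary 4.2 applies on $U\cap G$.

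We will show that for $\zeta\in V$ and $\gamma\in U\setminus G$, the function $\Pi(g)\zeta$ has a limit as $g\to\gamma$ that is independent of $P,\chi,\beta$. As $U\cap G$ is dense, these limits extend $\Pi\zeta$ continuously to $U$, and the proof ends as for Theorem 5.1.

Work in a chart at $x\gamma$, and put $L=B(\gamma)^{-1}(A_{\gamma*}\Xi)$ and $p_g(\zeta)=\dist(A_{g*}\zeta,A_{g*}\Xi)$. By (b), $A_{\gamma*}|\Xi$ is bounded below, and it is the norm limit of $A_{g*}|\Xi$. Hence $A_{\gamma*}\Xi$ is closed, and $\dist(z_g,A_{g*}\Xi)\to\dist(z,A_{\gamma*}\Xi)$ whenever $z_g\to z$. Taking $z_g=A_{g*}\zeta$ and $z_g=B(g)\zeta$ gives
\begin{equation}
p_g(\zeta)\to p_\gamma(\zeta),\qquad\chi(g)p_g(\zeta)\to\dist(B(\gamma)\zeta,A_{\gamma*}\Xi).
\end{equation}
Therefore $L=\{\zeta:\chi(g)p_g(\zeta)\to0\}$, and in particular $\Xi\subset L$. The space $L$ is independent of $\chi$ and $\beta$. Indeed, if $H=(0)$ then $L=V$, and if $0\ne h\in H$ then $L=\{\zeta:p_g(\zeta)/p_g(h)\to0\}$.

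Next, $\chi(g)\not\to0$. For $H=(0)$ this is (d), and otherwise it holds because $L\ne V$. So (5.3) forces $p_\gamma=0$ on $L$, that is, $A_{\gamma*}L\subset A_{\gamma*}\Xi$. With $L_0=L\cap\Ker A_{\gamma*}$ we obtain $L=\Xi+L_0$, and by (a)
\[
V=W+L_0.
\]

On $W$ every $\Pi(g)$ is the identity. For $\zeta\in L_0$ write $\Pi(g)\zeta=\xi_g+h_g\in\Xi\oplus H$, so that $A'(g)(\xi_g+h_g)=A'(g)\zeta$. Reducing modulo $E_g$ and multiplying by $\chi(g)$, we get
\[
B'(g)h_g=B'(g)\zeta\to B'(\gamma)\zeta=0,
\]
whence $h_g\to0$ by (c). Then $A'(g)\xi_g=A'(g)(\zeta-h_g)\to A'(\gamma)\zeta=0$, whence $\xi_g\to0$ by (b). Thus $\Pi(g)(w+\zeta)\to w$ for $w\in W$ and $\zeta\in L_0$. Since $W$ and $L_0$ do not depend on $P,\chi,\beta$, neither does the limit.
\end{proof}

\begin{example}
Let $G=(\bR,+)$ and $S=\bC TG$, and let every element of $\hg=\bR\cup\{+\infty\}$ act as the identity on $N=\bR^2$. Involutive functions on $G$ are constant, so $U=\hg$ is a set of uniqueness. Take a line $\Xi\subset V$, and $H=(0)$, $\beta=0$, $\chi(g)=\exp(-g)$. Then $B(+\infty)=0$, and every constant line bundle $P$ with $\oP_x\ne\Xi$ is adapted and satisfies (a), (b) and (c). So without (d) uniqueness fails.
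\end{example}

\end{document}
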